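\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmkn}{Remark}[thm]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[A short proof of the timelike asymptotics]{A short proof of the timelike asymptotics for a scalar quasilinear wave equation satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Yu proved that a small solution of $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in $\R^{1+3}$ is approximated inside the light cone by a superposition of plane waves, whose profile is the scattering data of the solution. We give a short proof of this theorem, for any number of commuting vector fields, and gain a factor $\eps$ in the remainder. The main tool is an explicit change of the retarded time, written in terms of the solution itself. It reduces all the required estimates to Lindblad's pointwise bounds.
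\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the behavior for $|x|<t$ of solutions to the equation
\begin{equation}\label{qwe}
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0\qquad\text{in }\R^{1+3}
\end{equation}
with data
\begin{equation}\label{init}
(u,u_t)|_{t=0}=(\eps u_0,\eps u_1),\qquad u_0,u_1\in C_c^\infty(\R^3),\quad 0<\eps\ll1.
\end{equation}
Repeated Greek indices are summed from $0$ to $3$, and $\partial_0=\partial_t$. The matrix $(g^{\alpha\beta}(u))$ is symmetric and smooth in $u$. It equals $(m^{\alpha\beta})=\mathrm{diag}(-1,1,1,1)$ at $u=0$, and it is normalized by $g^{00}\equiv-1$.

The main result of Yu \cite{YuT} expresses $u$ inside the light cone through its scattering data $\wh A$. In its simplest case it reads
\[
u(t,x)=\frac{\eps}{2\pi}\int_{\Sp}\wh A(x\cdot\theta-t,\theta)\,dS_\theta+O(\lra{t-|x|}^{-2}t^{C\eps}),\qquad t\geq e^{\delta/\eps},\ |x|<t,
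\]
where $\delta\in(0,1)$ is a parameter in the definition of $\wh A$. The purpose of this paper is to give a simpler proof of the full result, which is contained in Theorem \ref{mthm} below.

\subsection{Background}
The leading nonlinear effect in \eqref{qwe} is measured by
\begin{equation}\label{G}
G(\omega)=g_0^{\alpha\beta}\wh\omega_\alpha\wh\omega_\beta,\qquad g_0^{\alpha\beta}=\frac{dg^{\alpha\beta}}{du}(0),\qquad \wh\omega=(-1,\omega),\quad\omega\in\Sp.
\end{equation}
The null condition holds only if $G\equiv0$, while the weak null condition of Lindblad and Rodnianski \cite{LR} always holds. Global existence for \eqref{qwe}--\eqref{init} is due to Lindblad \cite{L08}, after work on a model case by Lindblad \cite{L92} and Alinhac \cite{Al}.

\subsection{The modified scattering for \eqref{qwe}}\label{sec:scat}
Near the light cone, the solution was described by Deng and Pusateri \cite{DP} by means of H\"ormander's asymptotic equation \cite{Ho}. Yu \cite{YuW,YuAC} developed a scattering theory based on an optical function, that is, a solution of the eikonal equation. The function $\wh A=\wh A(q,\omega)$ on $\R\times\Sp$ comes from \cite{YuAC}, and we recall its definition in Section \ref{sec:data}. Luk, Oh and Yu \cite{LOY} have since built on \cite{YuAC,YuT} to determine the late-time tail of $u$.

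The closest earlier argument, and the only proof of the theorem that we know of, is the one in \cite{YuT}. It imports from \cite{YuAC} an approximate optical function, an approximate solution $\widetilde u$, and estimates of every order for these two functions, for $\wh A$, and for $u-\widetilde u$. Those rest in turn on estimates of every order for the exact optical function. The proof then sharpens the bounds on the approximate optical function by a Gronwall argument, expands the derivatives of $\widetilde u$ by an induction on two families of profiles, and finally applies Kirchhoff's formula backward in time. We keep this last step and replace everything before it.

\subsection{The main theorem}
Let $Z^I$ be a product of $|I|$ of the vector fields
\[
\partial_\alpha,\qquad S=t\partial_t+x\cdot\nabla,\qquad\Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad\Omega_{0i}=x_i\partial_t+t\partial_i .
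\]
As in \cite{YuT}, put $A_0=-2\wh A$ and, for $Z^I=ZZ^{I'}$,
\begin{equation}\label{AI}
A_I=\begin{cases}
q\partial_qA_{I'},&Z=S,\\
(\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i})A_{I'},&Z=\Omega_{ij},\\
(-q\omega_i\partial_q+\partial_{\omega_i}-2\omega_i)A_{I'},&Z=\Omega_{0i},\\
0,&Z=\partial_\alpha.
\end{cases}
\end{equation}

\begin{thm}\label{mthm}
Let $u_0,u_1\in C_c^\infty(\R^3)$, $\delta\in(0,1)$ and a multiindex $I$ be given. There are constants $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, the global solution $u$ of \eqref{qwe}--\eqref{init} satisfies
\begin{equation}\label{main}
\Big|Z^Iu(t,x)+\frac{\eps}{4\pi}\int_{\Sp}A_I(x\cdot\theta-t,\theta)\,dS_\theta\Big|\leq C\eps\lra{t-|x|}^{-2}t^{C\eps}
\end{equation}
for all $t\geq2$ and $|x|<t$.
\end{thm}

\begin{rmkn}
The statement of \cite[Theorem 1]{YuT} is \eqref{main} for $t\geq e^{\delta/\eps}$, without the prefactor $\eps$ on the right. Theorems 2 and 3 of \cite{YuT} are applications of that statement, and we do not revisit them.
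\end{rmkn}

\begin{rmkn}
No result of \cite{YuT} is used. From Lindblad's pointwise bounds alone we construct a function $a_\infty$ and prove \eqref{main} with $a_\infty$ in place of $\wh A$. The memoir \cite{YuAC} enters only in the check that $a_\infty=\wh A$. For this we need the limits that define $\wh A$, with their rate of convergence for bounded $q$, and a first order bound for the optical function.
\end{rmkn}

\subsection{Structure of this paper}
Section \ref{sec:prel} sets up a class of symbols, and Section \ref{sec:review} states the two results that we quote.

Section \ref{sec:wave} contains the main idea, which we now describe. Put $s=\eps\ln t-\delta$, $\rho=|x|-t$, $U=\eps^{-1}tu$ and $V=U_\rho$. Up to small errors, \eqref{qwe} says that $V$ is constant along the flow of $\partial_s+\frac12GU\partial_\rho$. This is H\"ormander's asymptotic equation, and it underlies the decay estimates of \cite{L92,L08}. The flow stretches $\rho$-intervals at the rate $\frac12GV$, which is itself constant along flow lines. Thus the total stretching since $s=0$ is $e^{GsV/2}$, and it can be read off at the current time. The position $p$ that a flow line had at $s=0$ is therefore determined by
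\begin{equation}\label{idea}
p_\rho=e^{-GsV/2},\qquad p=\rho\quad\text{for large }\rho.
\end{equation}
For exact solutions of the asymptotic equation this relation is known, since it is part of the explicit solution formulas in \cite{DP,YuW,YuAC}. Our observation is that \eqref{idea} can serve as the \emph{definition} of a coordinate for the true solution $u$. No characteristics then have to be constructed, and $p$ inherits estimates of every order from $u$. Written as a function of $p$, the quantity $V$ converges with its derivatives as $t\to\infty$, and the limit is $\wh A$. An exact commutation identity for $t\partial_t$ then produces the recursion \eqref{AI}.

In Section \ref{sec:proof} we pass to the interior of the cone. There we follow \cite{YuT} in solving the wave equation backward from a time which is a power of $t$.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
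We write $r=|x|$, $\omega=x/r$, $\rho=r-t$, $\lra\rho=(1+\rho^2)^{1/2}$, $s=\eps\ln t-\delta$ and $\Box=-\partial_t^2+\Delta$. We fix $R>0$ such that $u_0,u_1$ vanish for $r\geq R$. The operator $\partial_{\omega_i}$ is $\partial_i$ applied to the extension of a function on $\Sp$ that is homogeneous of degree zero, and $\partial_\omega^l$ is any product of $l$ such operators.

Constants may change from line to line. They may depend on $g,u_0,u_1,\delta$ and the number of derivatives taken, but not on $\eps$. An assertion about $N$ derivatives is made for $\eps$ below a threshold that depends on $N$. For a given $I$, only finitely many derivatives are used.

\subsection{Commuting vector fields}
Let $\M=[1,\infty)\times\R\times\Sp$, with coordinates $(t,\rho,\omega)$. We regard the spacetime region
\[
\W=\{t\geq1,\ t/4\leq r\leq t+2R\}
\]
as a subset of $\M$. The time derivative at fixed $(\rho,\omega)$ is denoted by $L$, while $\partial_t$ is always taken at fixed $x$. Thus on $\W$ we have $L=\partial_t+\partial_r$, $\partial_\rho=\partial_r$, and
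\begin{equation}\label{Z}
\begin{gathered}
\partial_t=L-\partial_\rho,\qquad\partial_i=\omega_i\partial_\rho+r^{-1}\partial_{\omega_i},\qquad S=tL+\rho\partial_\rho,\\
\Omega_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i},\qquad\Omega_{0i}=\omega_i(rL-\rho\partial_\rho)+\frac tr\partial_{\omega_i}.
\end{gathered}
\end{equation}
Conversely, with summation over $j=1,2,3$,
\begin{equation}\label{Zinv}
tL=\frac{t}{t+r}(S+\omega_j\Omega_{0j}),\qquad\rho\partial_\rho=S-tL,\qquad\partial_\rho=\omega_j\partial_j,\qquad\partial_{\omega_i}=\omega_j\Omega_{ji}.
\end{equation}
We also use the standard facts (see \cite[Section 3]{L08}) that $[Z,\Box]$ is a constant multiple of $\Box$, that $[Z,\partial_\alpha]$ is a constant linear combination of translations, and that
\begin{equation}\label{d2}
|\partial^2\phi|\lesssim\lra{t-r}^{-2}\sum_{|J|\leq2}|Z^J\phi|.
\end{equation}

\subsection{A function space}
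The following bookkeeping device is a variant of those in \cite{YuAC,YuT}.

\begin{defn}
A function $f$ on $\M$, depending on $\eps$, belongs to $\Sy^{n,m}$ if for every $N$ and all sufficiently small $\eps$ it is $C^N$ and
\[
|(tL)^j\partial_\rho^k\partial_\omega^lf|\lesssim t^{n+C\eps}\lra\rho^{m-k},\qquad j+k+l\leq N.
\]
If this is required only on a subset of $\M$, we name the subset.
\end{defn}

Indices add under multiplication. The operator $L$ lowers $n$ by one, $\partial_\rho$ lowers $m$ by one, and $\partial_\omega$ changes neither. Since $\eps\ln t\leq t^\eps$, we have $s\in\Sy^{0,0}$. On functions that vanish for $\rho\geq R$,
\begin{equation}\label{int}
f\mapsto\int_\rho^\infty f\,d\rho'\qquad\text{maps }\Sy^{n,0}\text{ to }\Sy^{n,1}\text{ and }\Sy^{n,-2}\text{ to }\Sy^{n,0}.
\end{equation}
On $\W$ we have $\lra\rho\lesssim t\sim r$, and so
\begin{equation}\label{W}
\Sy^{n-1,m}\subset\Sy^{n,m-1},\qquad r^{\pm1}\in\Sy^{\pm1,0},\qquad\frac rt-1,\ \frac tr-1\in\Sy^{-1,1}\qquad\text{on }\W.
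\end{equation}
By \eqref{Z}, every $Z$ preserves $\Sy^{n,m}$ on $\W$, and $\partial_\alpha$ maps it to $\Sy^{n,m-1}$.

We need one lemma on shifts of $\rho$. Write $f^h(t,\rho,\omega)=f(t,\rho+h(t,\rho,\omega),\omega)$.

\begin{lem}\label{lem:shift}
Let $h\in\Sy^{0,0}$ be smooth, with $1+h_\rho>0$ and $(1+h_\rho)^{-1}\in\Sy^{0,0}$. Then $(t,\rho,\omega)\mapsto(t,\rho+h,\omega)$ is a diffeomorphism of $\M$. If $f$ is smooth and $f^h\in\Sy^{n,m}$, then
\[
f\in\Sy^{n,m}\qquad\text{and}\qquad f^h-f\in\Sy^{n,m-1}.
\]
\end{lem}

\begin{proof}
The first claim holds because $1+h_\rho>0$ and $|h|\lesssim t^{C\eps}$. The latter bound also gives
\begin{equation}\label{peetre}
t^{-C\eps}\lra\rho\lesssim\lra{\rho+\lambda h}\lesssim t^{C\eps}\lra\rho,\qquad0\leq\lambda\leq1.
\end{equation}
For $Y=tL$ or $Y=\partial_{\omega_i}$, the chain rule gives
\[
(f_\rho)^h=(1+h_\rho)^{-1}\partial_\rho(f^h)\in\Sy^{n,m-1},\qquad(Yf)^h=Y(f^h)-(Yh)(f_\rho)^h\in\Sy^{n,m}.
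\]
By iteration, $((tL)^j\partial_\rho^k\partial_\omega^lf)^h\in\Sy^{n,m-k}$. Together with \eqref{peetre}, this shows that $f\in\Sy^{n,m}$.

Next, $f^h-f=h\int_0^1(f_\rho)^{\lambda h}\,d\lambda$. By induction, the result of applying $(tL)^j\partial_\rho^k\partial_\omega^l$ to $(f_\rho)^{\lambda h}$ is a finite sum of terms $c\cdot((tL)^{j'}\partial_\rho^{k'}\partial_\omega^{l'}f_\rho)^{\lambda h}$ with $c\in\Sy^{0,k'-k}$. By \eqref{peetre}, each term is $O(t^{n+C\eps}\lra\rho^{m-1-k})$, uniformly in $\lambda$. Hence $f^h-f\in\Sy^{n,m-1}$.
\end{proof}

\section{A review of two known results}\label{sec:review}

This section lists what we take from earlier work on \eqref{qwe}.

\subsection{Global existence}
By Lindblad \cite[Theorem 1.1]{L08}, for small $\eps$ the problem \eqref{qwe}--\eqref{init} has a global smooth solution. It vanishes for $r\geq t+R$, and for each $I$ it obeys
\begin{equation}\label{lind}
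|Z^Iu|\lesssim\eps\lra t^{-1+C\eps},\qquad|\partial u|\lesssim\eps\lra t^{-1},\qquad t\geq0,\ x\in\R^3.
\end{equation}
See \cite[Section 2.2]{LOY} for this form of the statement. The coefficients in \eqref{Zinv} are smooth functions of $x/t$, so all their $Z$-derivatives are bounded on $\W$. Also, $\rho^k\partial_\rho^k$ is a polynomial in $\rho\partial_\rho$. Therefore \eqref{lind} implies
\begin{equation}\label{usym}
Z^Iu\in\eps\Sy^{-1,0}\qquad\text{on }\W.
\end{equation}

\subsection{The scattering data}\label{sec:data}
The following facts are from \cite[Theorem 1, Proposition 5.1 and Lemma 5.8]{YuAC}. They are used only in Section \ref{sec:ident}.

Let $\Omega=\{t>e^{\delta/\eps},\ r>(t+e^{\delta/\eps})/2+2R\}$. For small $\eps$, the problem
\[
g^{\alpha\beta}(u)\partial_\alpha q\,\partial_\beta q=0\quad\text{in }\Omega,\qquad q=r-t\quad\text{on }\partial\Omega
\]
has a $C^2$ solution, with $q_r>0$, $|Zq|\lesssim\lra qt^{C\eps}$, and $q=r-t$ for $r-t\geq R$. The functions $(s,q,\omega)$ are coordinates on $\Omega$, and at time $t$ the variable $q$ takes all values above $(e^{\delta/\eps}-t)/2+2R$. There are continuous functions $A,B_1,B_2$ of $(q,\omega)\in\R\times\Sp$, with
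\[
B_1B_2=-2A,\qquad|A|\lesssim1,\qquad-3\leq B_1\leq-1,
\]
such that, in these coordinates and uniformly for bounded $q$,
\begin{equation}\label{limits}
q_t-q_r=B_1e^{-GAs/2}+O(t^{-1+C\eps}),\qquad\partial_q(\eps^{-1}ru)=B_2e^{GAs/2}+O(t^{-1+C\eps}).
\end{equation}
(The functions $B_1,B_2$ are called $A_1,A_2$ in \cite{YuAC,YuT}.) The scattering data $\wh A$ is defined by
\begin{equation}\label{Ahat}
\wh A(F(q,\omega),\omega)=A(q,\omega),\qquad F(q,\omega)=2R-\int_{2R}^q\frac{2\,dq'}{B_1(q',\omega)}.
\end{equation}
Note that $F(\cdot,\omega)$ is a bijection of $\R$.

\section{Asymptotics near the light cone}\label{sec:wave}

The goal of this section is the next proposition. Its error terms lie in the space
\[
\E=\Sy^{0,-2}+\Sy^{-1,0}.
\]

\begin{prop}\label{prop:wave}
For every multiindex $I$ and all $k,l\geq0$,
\begin{gather}
|\partial_q^k\partial_\omega^lA_I(q,\omega)|\lesssim\lra q^{-1-k+C\eps}\qquad\text{on }\R\times\Sp,\label{Abound}\\
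2t\partial_tZ^Iu-\eps A_I(\rho,\omega)\in\eps\E\qquad\text{on }\W\cap\{r\geq t/2\}.\label{wave}
\end{gather}
\end{prop}

We derive a transport equation in Section \ref{sec:transport} and use it in Section \ref{sec:label} to construct a limiting profile. In Section \ref{sec:ident} we identify this profile with $\wh A$, and in Section \ref{sec:commute} we apply the vector fields.

\subsection{A transport equation}\label{sec:transport}
Fix $\chi\in C^\infty(\R)$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[1/2,\infty)$. On $\M$ define
\[
U=\eps^{-1}t\chi(r/t)u,\qquad V=U_\rho,\qquad X=tL+\frac\eps2GU\partial_\rho,
\]
where $U$ is extended by zero outside $\W$. By \eqref{lind} and \eqref{usym},
\begin{equation}\label{UV}
U\in\Sy^{0,0},\qquad V\in\Sy^{0,-1},\qquad|V|\lesssim1,\qquad U=V=0\ \text{ for }\rho\geq R.
\end{equation}

\begin{lem}\label{lem:XV}
We have $XV\in\Sy^{-1,0}$.
\end{lem}

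\begin{proof}
On $\W$, it follows from \eqref{Z}, \eqref{W} and \eqref{usym} that
\begin{gather*}
\Box u=2Lu_\rho+\frac2ru_\rho-L^2u+\frac1{r^2}\Delta_{\Sp}u\in\frac2tL(tu_\rho)+\eps\Sy^{-3,0},\\
\partial_\alpha\partial_\beta u\in\wh\omega_\alpha\wh\omega_\beta u_{\rho\rho}+\eps\Sy^{-2,-1},\qquad g^{\alpha\beta}(u)-m^{\alpha\beta}\in g_0^{\alpha\beta}u+\eps^2\Sy^{-2,0}.
\end{gather*}
Thus \eqref{qwe} gives $2t^{-1}L(tu_\rho)+Guu_{\rho\rho}\in\eps\Sy^{-3,0}$. Multiplying by $t^2/(2\eps)$ proves the lemma for $\rho\geq-t/2$. For $\rho\leq-t/2$, we use $XV\in\Sy^{0,-1}$, which follows from \eqref{UV}, together with $\lra\rho^{-1}\leq2t^{-1}$.
\end{proof}

\subsection{An explicit change of variable}\label{sec:label}
In accordance with \eqref{idea}, we set
\[
z=-\frac12GsV,\qquad h=-\int_\rho^\infty(e^z-1)\,d\rho',\qquad p=\rho+h.
\]
These functions are smooth, $p_\rho=e^z$, and $p=\rho$ for $\rho\geq R$.

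\begin{lem}\label{lem:p}
The function $h$ satisfies the hypotheses of Lemma \ref{lem:shift}, and $Xp\in\Sy^{-1,1}$.
\end{lem}

\begin{proof}
By \eqref{UV}, $z\in\Sy^{0,-1}$ and $|z|\leq C+C\eps\ln t$. Hence $e^{\lambda z}\in\Sy^{0,0}$ uniformly for $|\lambda|\leq1$. In particular $(1+h_\rho)^{-1}=e^{-z}\in\Sy^{0,0}$, and
\[
e^z-1-z=z^2\int_0^1(1-\lambda)e^{\lambda z}\,d\lambda\in\Sy^{0,-2}.
\]
Since $V=U_\rho$, we conclude from \eqref{int} that
\[
h=-\frac12GsU-\int_\rho^\infty(e^z-1-z)\,d\rho'\in\Sy^{0,0}.
\]
Next, $[\partial_\rho,X]=\frac\eps2GV\partial_\rho$ and $Xs=\eps$. This produces the cancellation on which the proof rests:
\[
\partial_\rho(Xp)=e^z\Big(Xz+\frac\eps2GV\Big)=-\frac12Gs\,e^z\,XV.
\]
The right side is in $\Sy^{-1,0}$ by Lemma \ref{lem:XV}. As $Xp=0$ for $\rho\geq R$, \eqref{int} gives $Xp\in\Sy^{-1,1}$.
\end{proof}

We can now define a smooth function $a$ on $\M$ by $a^h=V$, that is,
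\begin{equation}\label{a}
a(t,p(t,\rho,\omega),\omega)=V(t,\rho,\omega).
\end{equation}

\begin{lem}\label{lem:a}
As $t\to\infty$, $a(t,\cdot,\cdot)$ converges uniformly to a function $a_\infty(\rho,\omega)$. Moreover,
\[
V-a_\infty\in\E,\qquad|\partial_\rho^k\partial_\omega^la_\infty|\lesssim\lra\rho^{-1-k+C\eps}\quad\text{for all }k,l\geq0.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:shift} gives $a\in\Sy^{0,-1}$ and $V-a\in\Sy^{0,-2}$. Applying $X$ to \eqref{a} and using $(a_\rho)^h=e^{-z}V_\rho$, we find from Lemmas \ref{lem:XV} and \ref{lem:p} that
\[
(tLa)^h=XV-(Xp)e^{-z}V_\rho\in\Sy^{-1,0}.
\]
By Lemma \ref{lem:shift} again, $La\in\Sy^{-2,0}$. Integration in $t$ shows that the limit $a_\infty$ exists and that $a-a_\infty\in\Sy^{-1,0}$. Thus $V-a_\infty\in\E$. Finally, $a_\infty\in\Sy^{0,-1}+\Sy^{-1,0}$ does not depend on $t$, so we may evaluate its bounds at $t=\lra\rho$. This gives the last estimate.
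\end{proof}

\subsection{Identifying the limit}\label{sec:ident}

\begin{lem}\label{lem:ident}
We have $a_\infty=\wh A$.
\end{lem}

\begin{proof}
Fix a small $\eps$. We use the coordinates $(s,q,\omega)$ of Section \ref{sec:data} and let $t\to\infty$, with $q$ in a compact interval containing $2R$. By \eqref{Zinv} and the bound for $Zq$, we have $q_t+q_r=O(t^{-1+C\eps})$. So \eqref{limits} yields
\[
q_r=-\tfrac12B_1e^{-GAs/2}+O(t^{-1+C\eps}),\qquad\partial_r(\eps^{-1}ru)=q_r\,\partial_q(\eps^{-1}ru)=A+O(t^{-1+C\eps}).
\]
In $\Omega$ we have $\chi(r/t)=1$, so $\eps V=\partial_r(ru)-u-\rho u_\rho$. By \eqref{usym}, it follows that $V=A+O(t^{-1+C\eps})$. In particular $s(V-A)\to0$, and therefore
\[
\partial_qp=\frac{p_\rho}{q_r}=\frac1{q_re^{GsV/2}}\longrightarrow-\frac2{B_1}=\partial_qF
\]
uniformly. Since $p=2R=F$ at $q=2R$, we obtain $p\to F(q,\omega)$. Passing to the limit in \eqref{a} gives $a_\infty(F(q,\omega),\omega)=A(q,\omega)$, which is the definition \eqref{Ahat} of $\wh A$.
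\end{proof}

\subsection{Proof of Proposition \ref{prop:wave}}\label{sec:commute}
Lemmas \ref{lem:a} and \ref{lem:ident} give \eqref{Abound} for $|I|=0$, and the operations in \eqref{AI} preserve these bounds. In particular, $A_I(\rho,\omega)\in\Sy^{0,-1}$ on $\W$.

We prove \eqref{wave} by induction on $|I|$, working on $\W\cap\{r\geq t/2\}$. The case $|I|=0$ follows from the same two lemmas, because $2tu_t=-2\eps V+2tLu$ and $tLu\in\eps\Sy^{-1,0}$.

Now let $Z^I=ZZ^{I'}$ and $\phi=Z^{I'}u$. If $Z$ is a translation, then $A_I=0$, and $t\partial_tZ\phi\in\eps\Sy^{0,-2}$ by \eqref{usym}. For the other fields we have the exact identities
\[
t\partial_tS\phi=S(t\phi_t),\qquad t\partial_t\Omega_{ij}\phi=\Omega_{ij}(t\phi_t),\qquad t\partial_t\Omega_{0i}\phi=\Big(\Omega_{0i}-\frac{2x_i}t\Big)(t\phi_t)+\Omega_{0i}\phi.
\]
The term $\Omega_{0i}\phi$ lies in $\eps\Sy^{-1,0}\subset\eps\E$. The three operators acting on $t\phi_t$ preserve $\E$, so by the induction hypothesis we may replace $2t\phi_t$ with $\eps A_{I'}(\rho,\omega)$. By \eqref{Z}, the fields $S$ and $\Omega_{ij}$ act on $A_{I'}(\rho,\omega)$ exactly as in \eqref{AI}. For $Z=\Omega_{0i}$, \eqref{Z} and \eqref{W} give
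\[
\Big(\Omega_{0i}-\frac{2x_i}t\Big)A_{I'}=\Big(-\rho\omega_i\partial_\rho+\frac tr\partial_{\omega_i}-\frac{2r}t\omega_i\Big)A_{I'}\in A_I+\Sy^{-1,0}.
\]
This closes the induction.\qed

\section{Proof of Theorem \ref{mthm}}\label{sec:proof}

It remains to insert Proposition \ref{prop:wave} into Kirchhoff's formula. Fix $t\geq2$ and $|x|<t$, and set
\[
\phi=Z^Iu,\qquad d=\lra{t-|x|},\qquad T=t^4,\qquad\tau=T-t,\qquad y=x+\tau\theta\quad(\theta\in\Sp).
\]
Note that $t^{-2}\lesssim d^{-2}$. We call a term \emph{negligible} if it is $O(\eps d^{-2}t^{C\eps})$.

\subsection{A representation formula}
The function $v(t',\sigma)=\sigma\int_{\Sp}\phi(t',x+\sigma\theta)\,dS_\theta$ satisfies
\[
(\partial_\sigma+\partial_{t'})(\partial_\sigma-\partial_{t'})v=\sigma\int_{\Sp}\Box\phi(t',x+\sigma\theta)\,dS_\theta,\qquad(\partial_\sigma-\partial_{t'})v(t,0)=4\pi\phi(t,x).
\]
Integrating along the segment from $(t,0)$ to $(T,\tau)$ gives Kirchhoff's formula
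\begin{equation}\label{kirch}
4\pi\phi(t,x)=\int_{\Sp}(\phi+\tau\theta\cdot\nabla\phi-\tau\phi_t)(T,y)\,dS_\theta-\int_0^\tau\!\!\int_{\Sp}\sigma\,\Box\phi(t+\sigma,x+\sigma\theta)\,dS_\theta\,d\sigma.
\end{equation}
By the triangle inequality, the points that occur here satisfy
\begin{equation}\label{cone}
t+\sigma-|x+\sigma\theta|\geq t-|x|>0,\qquad0\leq\sigma\leq\tau.
\end{equation}

\subsection{The inhomogeneous term}
Commute $Z^I$ with $\Box u=(m^{\alpha\beta}-g^{\alpha\beta}(u))\partial_\alpha\partial_\beta u$. By \eqref{d2} and \eqref{lind},
\[
|\Box\phi(t',x')|\lesssim\eps^2\lra{t'}^{-2+C\eps}\lra{t'-|x'|}^{-2}.
\]
In view of \eqref{cone}, the double integral in \eqref{kirch} is $O(\eps^2d^{-2}T^{C\eps}\ln T)$. Since $\eps\ln T\leq T^\eps$, it is negligible.

\subsection{The integral at time $T$}
At the point $(T,y)$ we have $\tau\theta\cdot\nabla=S-T\partial_t-x\cdot\nabla$. Hence the first integrand in \eqref{kirch} equals
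\[
-2T\phi_t(T,y)+(\phi+S\phi+t\phi_t-x\cdot\nabla\phi)(T,y),
\]
where the coefficients $t$ and $x$ are the fixed values above. By \eqref{lind}, the second term is $O(\eps tT^{-1+C\eps})$, which is negligible.

For the first term, note that $T/2\leq T-2t\leq|y|<T$, so \eqref{wave} applies at $(T,y)$. Together with \eqref{cone}, it gives
\[
2T\phi_t(T,y)=\eps A_I(|y|-T,y/|y|)+O\big(\eps T^{C\eps}(d^{-2}+T^{-1})\big),
\]
and this error is negligible. Finally, since $\tau\geq7t>7|x|$ and $\tau\sim t^4$,
\[
|y|-T=x\cdot\theta-t+O(t^{-2}),\qquad y/|y|=\theta+O(t^{-3}).
\]
The first derivatives of $A_I$ are bounded, by \eqref{Abound}. So the first integrand in \eqref{kirch} equals $-\eps A_I(x\cdot\theta-t,\theta)$ up to a negligible term, uniformly in $\theta$. Dividing \eqref{kirch} by $4\pi$ proves \eqref{main}.\qed

\end{document}
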